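\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{hyperref,cite,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathrm{E}}

\title{Balanced Pairs in Antimatroids of Height Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eppstein proved the $\frac13$~--~$\frac23$ conjecture for antimatroids of height two by combining estimates of expected ranks with a computer enumeration of all antimatroids on at most six elements. We give a short proof that needs no computation. Deleting and reinserting one element shows that, if there is no balanced pair, then elements that can always move earlier lie in the first half of the majority order, and elements that can always move later lie in the second half. The middle element then yields a contradiction. The same lemma also gives Eppstein's theorems on independent elements and on sets of orderings with many initial elements.
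\end{abstract}

\section{Introduction}

An antimatroid describes the orders in which a collection of items can be chosen, when an item that has become eligible stays eligible until it is taken. The linear extensions of a partial order are the most familiar example. Eppstein~\cite{Epp} conjectured that, whenever more than one order is allowed, some two items appear each way round in at least a third of the allowed orders. He proved this for three general classes: antimatroids of height two, antimatroids of convex dimension two, and antimatroids with an independent element. The height-two theorem is the most demanding of these results. Its proof passes through four lemmas on the distribution of ranks, applies only from seven elements onward, and is completed by an exhaustive computer search.

In this paper we prove the height-two theorem in full from a single inequality, treating all antimatroids with three or more elements at once. The whole proof consists of Lemmas~\ref{lem:total}, \ref{lem:half} and~\ref{lem:height} and the paragraph proving Theorem~\ref{thm:height}, and it relies on no outside results. We also give short proofs for the other two general classes. We do not revisit Eppstein's results on particular families of graphs, or his enumeration of small antimatroids of larger height.

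\section{Preliminaries}

\subsection{Antimatroids}

Our terminology follows~\cite{Epp}. An \emph{antimatroid} $\A$ is a nonempty finite family of finite sets, called \emph{feasible}, such that unions of feasible sets are feasible and every nonempty feasible set has an element whose removal leaves it feasible. Its \emph{elements} are those of its largest set. A \emph{basic word} lists each element once, in such a way that every prefix forms a feasible set.

A feasible set with exactly one removable element is a \emph{path}. The \emph{height} of $\A$ is the largest number of paths in a strictly nested sequence. A \emph{chain antimatroid} consists of the prefix sets of a single word. An antimatroid has \emph{convex dimension two} if it is not a chain and there are two words $X$ and $Y$ such that the feasible sets are exactly the unions of a prefix of $X$ with a prefix of $Y$.

\subsection{The $\mathbf{\frac13}$~--~$\mathbf{\frac23}$ conjecture for partial orders}

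For a nonempty set $\Omega$ of orderings of a finite set, write $\Pr[x<y]$ for the fraction of them in which $x$ precedes $y$. Two elements form a \emph{balanced pair} if this fraction lies in $[\frac13,\frac23]$. Kislitsyn~\cite{Kis} conjectured that the linear extensions of any finite non-total partial order have a balanced pair. Early cases include width two, by Linial~\cite{Lin}, semiorders, by Brightwell~\cite{Bri}, and height two, by Trotter, Gehrlein and Fishburn~\cite{TGF}. For large partial orders with many minimal elements, Koml\'os~\cite{Kom} and Aires and Kahn~\cite{AK} found pairs with probability tending to $\frac12$.

Computer-assisted proofs for all partial orders have recently been announced; see Aguilera~\cite{Agu} and the references there. The argument in~\cite{Agu} is long, and uses log-concavity and correlation inequalities for linear extensions. Our one tool, conditioning on the relative order of all elements but one, is standard in this area and appears for instance in~\cite{Agu} and, in continuous form, in~\cite{AK}.

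\subsection{The $\mathbf{\frac13}$~--~$\mathbf{\frac23}$ conjecture for antimatroids}

Eppstein's conjecture asks for a balanced pair when $\Omega$ is the set of basic words of an antimatroid other than a chain. The lower sets of a partial order form an antimatroid of the same height, so his height-two theorem~\cite[Theorem~16]{Epp} contains that of~\cite{TGF}, and he offered his proof as a simplification of theirs. It is the closest earlier work to ours.\footnote{Our comparisons and numbering refer to the arXiv text of~\cite{Epp}. The journal version has an erratum~\cite{EW}, which we have not been able to consult.}

From~\cite{Epp} we take the notions of initial and final elements, the majority order of Lemma~\ref{lem:total}, and the idea of bounding an expected rank from both sides. Our Lemma~\ref{lem:half} is a one-sided version of the insertion argument that Eppstein uses for independent elements, and inequality~\eqref{eq:insert} is a relative of his Lemma~11, which compares two initial elements. Three changes make the shorter proof possible. Only one of the two compared elements needs to be initial. Ranks are measured after that element has been deleted. Finally, an element that never comes last has one position fewer available to it, and this gain of one position replaces both his Lemma~12 and the computer search.

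\section{Sets of orderings}

Throughout this section, $\Omega$ is any nonempty set of orderings of $n$ elements, with the uniform distribution. Positions in an ordering are numbered from $1$.

\subsection{The majority order}

\begin{lemma}
\label{lem:total}
If $\Omega$ has no balanced pair, its elements can be numbered $x_1,\dots,x_n$ so that $\Pr[x_i<x_j]>\frac23$ whenever $i<j$.
\end{lemma}

\begin{proof}
Write $x\prec y$ when $\Pr[x<y]>\frac23$. Any two distinct elements are related in exactly one direction. If $x\prec y\prec z$, then $\Pr[x<z]\ge\Pr[x<y]+\Pr[y<z]-1>\frac13$, which excludes $z\prec x$. Hence $\prec$ is a total order.
\end{proof}

We call $x_1,\dots,x_n$ the \emph{majority order}.

\subsection{Initial and final elements}

An element is \emph{initial} if moving it one position earlier never takes an ordering out of $\Omega$, and \emph{final} if moving it one position later never does. Reversing all the orderings preserves balanced pairs, reverses the majority order, and exchanges initial with final elements.

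\begin{lemma}
\label{lem:half}
Suppose that $\Omega$ has no balanced pair, and that $x_k$ is initial for some $k\ge2$. Then $2k\le n$. If in addition no ordering ends with $x_k$, then $2k\le n-1$.
\end{lemma}

\begin{proof}
Let $m=n-1$ if no ordering ends with $x_k$, and $m=n$ otherwise. Delete $x_k$ from a random ordering, and let $R$ be the position of $x_{k-1}$ in the remaining word. Note that $R\le n-1\le m$.

Condition on the remaining word. Since $x_k$ is initial, its possible positions are $1,\dots,t$ for some $t\le m$, and they are equally likely. It precedes $x_{k-1}$ exactly when its position is at most $R$, which has probability $\min\{1,R/t\}\ge R/m$. Averaging gives
\begin{equation}
\label{eq:insert}
\frac{\E[R]}{m}\le\Pr[x_k<x_{k-1}]<\frac13.
\end{equation}
On the other hand, keeping only the terms with $j\le k-2$ in the following sum gives
\begin{equation}
\label{eq:rank}
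\E[R]=1+\sum_{j\ne k-1,k}\Pr[x_j<x_{k-1}]\ge 1+\frac23(k-2)=\frac{2k-1}{3}.
\end{equation}
Thus $2k-1<m$, that is, $2k\le m$.
\end{proof}

\subsection{Independent elements and many initial elements}

The next two theorems are not needed for height two. They are Theorems~3 and~13 of~\cite{Epp}, the latter with its threshold lowered from seven elements to five. An element is \emph{independent} if it is both initial and final.

\begin{theorem}
\label{thm:independent}
If $n\ge2$ and $\Omega$ has an independent element, then it has a balanced pair.
\end{theorem}

\begin{proof}
Otherwise let $x_k$ be independent. After reversing the orderings if necessary, $2k\ge n+1$, contrary to Lemma~\ref{lem:half}.
\end{proof}

\begin{theorem}
\label{thm:many}
If $n\ge5$ and $\Omega$ has at least $n/2$ initial elements or at least $n/2$ final elements, then it has a balanced pair.
\end{theorem}

\begin{proof}
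By reversal we may assume that at least $n/2$ elements are initial. If there is no balanced pair, Lemma~\ref{lem:half} forces the initial elements to be exactly $x_1,\dots,x_k$, where $n=2k$ and $k\ge3$.

Consider the orderings in which $x_{k-1}$ is preceded by $x_{k-2}$ and by no non-initial element. A consecutive block of initial elements can be permuted freely. Hence exchanging $x_{k-2}$ with $x_{k-1}$ maps these orderings injectively to orderings of $\Omega$ in which $x_{k-1}$ precedes $x_{k-2}$, and their total probability is less than $\frac13$. As $\Pr[x_{k-2}<x_{k-1}]>\frac23$, some non-initial element precedes $x_{k-1}$ with probability more than $\frac13$. So the terms with $j>k$ that were dropped in~\eqref{eq:rank} sum to more than $\frac13$. This gives $\E[R]>2k/3=n/3$, contradicting~\eqref{eq:insert}.
\end{proof}

\section{Antimatroids}

We now take $\Omega$ to be the set of basic words of an antimatroid $\A$.

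\subsection{Height two}

The following lemma translates the height condition into the language of orderings. It is observed without proof in~\cite{Epp}.

\begin{lemma}
\label{lem:height}
Let $z$ be an element of $\A$. If $\{z\}$ is feasible, then $z$ is initial. If $\{z\}$ is not feasible and $\A$ has height at most two, then $z$ is final.
\end{lemma}

\begin{proof}
Let $z$ be adjacent to $a$ in a basic word, and let $S$ be the set of elements before both. Exchanging $z$ and $a$ changes only one prefix set. If $z$ moves earlier, the new set is $S\cup\{z\}$, which is feasible when $\{z\}$ is.

If $z$ moves later, the new set is $S\cup\{a\}$. Take a minimal feasible set $P$ with $a\in P\subseteq S\cup\{z,a\}$. By minimality, $P$ is a path whose removable element is $a$. If $z\in P$, a minimal feasible set $Q$ with $z\in Q\subseteq P\setminus\{a\}$ is likewise a path. Since $\{z\}$ is not feasible, repeatedly removing elements from $Q$ leads to a strictly smaller one-element path. This gives three nested paths, which is impossible. Hence $z\notin P$, and $S\cup\{a\}=S\cup P$ is feasible.
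\end{proof}

\begin{theorem}[Eppstein]
\label{thm:height}
Every antimatroid of height at most two has a balanced pair, unless it is a chain with at most two elements.
\end{theorem}

\begin{proof}
If $n\le2$ and $\A$ is not a chain, it has two elements and each of their two orders has probability $\frac12$. So suppose that $n\ge3$ and that there is no balanced pair. Let $z=x_{\lfloor n/2\rfloor+1}$. By Lemma~\ref{lem:half}, $z$ is not initial. By Lemma~\ref{lem:height}, $\{z\}$ is therefore not feasible, so $z$ is final and no basic word begins with it. Now reverse all the basic words. Then $z$ is initial, no ordering ends with it, and its index in the majority order is $\lceil n/2\rceil\ge2$. Lemma~\ref{lem:half} gives $2\lceil n/2\rceil\le n-1$, a contradiction.
\end{proof}

\subsection{Convex dimension two}

For completeness we include the remaining general class~\cite[Theorem~15]{Epp}. The idea here is Linial's~\cite{Lin}. Eppstein transfers it to antimatroids by way of structures called double ladders; we apply it directly.

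\begin{theorem}[Eppstein]
Every antimatroid of convex dimension two has a balanced pair.
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be the two defining words. A common first letter of $X$ and $Y$ begins every basic word and may be deleted. Since $\A$ is not a chain, we may thus assume that $X=a_1a_2\cdots$ and that $Y$ begins with $y\ne a_1$. Either $a_1,y$ is a balanced pair or, by symmetry, we may assume $\Pr[y<a_1]<\frac13$.

Let $p_i$ be the probability that $y$ has position $i$. As $y$ is initial, $\frac13>p_1\ge p_2\ge\cdots$. These numbers sum to $1$, so some partial sum $p_1+\dots+p_i$ lies in $[\frac13,\frac23]$. The elements before $y$ always form a prefix of $X$, and this prefix sometimes has length at least $i$. Therefore $a_i$ exists, differs from $y$, and follows $y$ exactly when $y$ has position at most $i$. So $y,a_i$ is a balanced pair.
\end{proof}

\section{Conclusions}

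The height-two theorem, for antimatroids and hence for partial orders, follows from applying one inequality in both directions to the middle element of the majority order. Its constant cannot be improved, as the height-two antimatroid with basic words $abc$, $acb$, $cab$ shows.

Lemma~\ref{lem:half} makes no assumption on height, so it constrains any counterexample to Eppstein's conjecture: every element that can begin a basic word must lie in the first half of the majority order. In height three, the middle element may be blocked on both sides. It would be interesting to find a substitute for~\eqref{eq:insert} that applies to such an element.

\raggedright
\end{document}
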